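\documentclass[aps,prx,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\bs}{\mathbf s}

\begin{document}

\title{Optimal and Unconditional Memory Advantage of Quantum Reservoir Computing with a Discrete Time Crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum reservoir computing learns from the dynamics of a fixed quantum system. For the discrete time crystal reservoir, the evidence for a quantum advantage consists of numerical comparisons with selected classical models. Here we prove an advantage over every classical sequence processor of limited memory, without complexity assumptions. We first show that, for almost every disorder realization and every flip strength $0<g<1$, bit strings fed into one end of the $n$-qubit chain approximate every unitary. We bound the required length and show that its dependence on $g$ is sharp up to logarithms. We then construct binary and multiclass tasks on strings of any length $T\ge 2^{O(n)}$ that the reservoir solves with one shot and a linear readout. Every one-pass classical machine with at most $2^n\log_2T/60$ bits stays within $e^{-2^n}$ of random guessing. No $n$-qubit device can improve on this separation by more than a constant factor. The advantage survives initialization and readout errors of constant strength. Under depolarizing noise of rate $p\le 2^{-O(n)}$, the classical memory cost is $\Theta(2^n\log(1/p))$, and an exponentially small rate is necessary for an exponential cost. The results are analytical and concern memory on constructed tasks.
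\end{abstract}

\maketitle

\section{Introduction}

Learning from sequential data requires a machine to compress the past into an internal state. In quantum reservoir computing (QRC), this state belongs to a quantum many-body system with fixed dynamics, and only a linear readout is trained \cite{fujii}. The approach avoids the optimization of quantum gates. It also gives up the programmability on which proofs of quantum advantage normally rely.

Zhang \emph{et al.} \cite{zhang} proposed a disordered kicked Ising chain, which hosts a discrete time crystal (DTC), as a reservoir and tested it on a superconducting processor. They reported robustness to noise and a comparative kernel advantage: after the data were relabeled to favor the reservoir, its simulated accuracy exceeded that of a classical kernel method by 27\%. A later version outperformed a matched echo-state network on molecular sequences \cite{wang}. Such comparisons do not exclude other classical models. Some reported gains of QRC disappear when the baseline is tuned \cite{pandey}, and related image classifiers appear to be classically simulable \cite{delorenzis}. Recent theory has addressed the edge-of-chaos effect \cite{cao} and the memory depth of noisy reservoirs \cite{baumann}. Neither question concerns the resources that a classical competitor needs.

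Unconditional memory advantages are known for purpose-built quantum machines \cite{legall,gkkrw}. For instance, a streaming problem of size $D$ separates $O(\log D)$ qubits from $\Omega(\sqrt D)$ bits \cite{gkkrw}. In machine learning, there are polynomial separations of arbitrary degree for trainable sequence models \cite{anschuetz}, an unbounded advantage for online classification \cite{ng}, and a separation of $\mathrm{poly}(\log D)$ qubits from classical size $D^{0.99}$ for classifying randomly sampled data \cite{zhao}. In communication complexity, sampling the outcome of an arbitrary measurement on $n$ qubits costs $\Omega(2^n)$ bits \cite{montanaro}, and deciding whether a product of four $n$-qubit unitaries is close to the identity costs $\Omega(2^{n/2})$ bits \cite{agl}. Two questions remain. Can an untuned, disordered reservoir have a provable advantage? If so, how does it compare with the advantage of a programmable machine of the same size?

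In this paper, we show that the reservoir of Ref.~\cite{zhang} attains, up to a constant factor, the largest memory advantage available to any device with the same number of qubits. We change only one single-qubit rotation in its input encoding. We first prove that binary input at one end makes the chain universal, and we determine how the required time diverges deep in the DTC regime. We then give classification tasks, solved by the reservoir, whose classical memory cost on strings of length $T$ is $\Theta(2^n\log T)$. This cost is exponential in $n$ and also unbounded at fixed $n$. Finally, we prove guarantees for training and noise. To our knowledge, this is the first unconditional advantage for a generic disordered reservoir, and the tight classical bound is new even for programmable quantum machines.

\section{Reservoir Computing Framework}

The image classifier of Ref.~\cite{zhang} evolves a product state for $m$ periods. Each $Z_i$ then spreads over at most $2m+1$ sites, so at fixed depth each feature can be computed classically in a time independent of $n$. We therefore use the time series mode of the same reference, in which one qubit receives a new input in every period. Below, $\log$ denotes the base-two logarithm.

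\subsection{Input Encoding}

The chain has an input site $0$ and memory sites $1,\dots,n$, with $n\ge3$. Its Floquet operator is
\begin{equation}
U_F=e^{-\frac i2\sum_jh_jZ_j-\frac i4\sum_j\varphi_jZ_jZ_{j+1}}\;
e^{-\frac i2\pi g\sum_jX_j},
\label{eq:UF}
\end{equation}
where $\varphi_j\in[-1.5\pi,-0.5\pi]$ and $h_j\in[-\pi,\pi]$ are independent and uniform. The DTC regime lies near $g=1$, and the localized non-time-crystal (NTC) regime lies near $g=0$. We take $0<g<1$ and write
\begin{equation}
N=2^n,\qquad \kappa=\sin\pi g .
\end{equation}
We call a realization \emph{generic} if
\begin{equation}
\frac{\varphi_0}{\pi}\notin\mathbb Q,\qquad
\sin h_2\ne0,\qquad \sin\Bigl(h_2\pm\frac{\varphi_2}2\Bigr)\ne0 .
\label{eq:generic}
\end{equation}
This holds with probability one.

To inject a bit $s$, we reset site $0$ to $e^{i\pi gX/2}\ket s$, where Ref.~\cite{zhang} uses $\ket s$. The flip then brings site $0$ exactly to $\ket s$, so it never becomes entangled with the memory. Up to a phase, the memory undergoes
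\begin{equation}
U_s=e^{-i(-1)^s\varphi_0Z_1/4}\,U ,
\label{eq:Us}
\end{equation}
where $U$ is Eq.~\eqref{eq:UF} restricted to sites $1,\dots,n$. A string $\bs\in\{0,1\}^T$ applies $U(\bs)=U_{s_T}\cdots U_{s_1}$.

We regard unitaries as elements of $\G=\mathrm{PU}(N)$, with Haar probability measure $\mu$ and the bi-invariant operator-norm distance $d(x,y)=\min_\alpha\|x-e^{i\alpha}y\|$. An $\eta$-net is a subset that comes within $\eta$ of every element.

\subsection{Readout and Classical Competitors}

After the last input, the memory is measured in the $Z$ basis. The empirical means of the $Z_i$ form a vector $\mathbf z$, and the predicted class is the largest entry of $W_{\rm out}\mathbf z+\mathbf b$. The string is presented only once, so additional shots require parallel copies of the chain.

A \emph{classical machine with $M$ bits} has at most $2^M$ internal states. It reads the string once, updates its state by an arbitrary stochastic rule depending on $t$ and $s_t$, and computes its output from its final state by another such rule. Its clock, weights, training data and computation time are free. The definition includes echo-state networks, recurrent networks, state-space models and transformers, provided that all information retained about the current string is counted in bits.

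\section{Universality of the Time Crystal Reservoir}

\subsection{Universality from a Single Input Qubit}

The first result identifies the transformations that the input can produce.

\begin{theorem}\label{thm:univ}
For every generic realization, every $0<g<1$ and every $0<\eta\le1$, the set $\{U(\bs):\bs\in\{0,1\}^T\}$ is an $\eta$-net of $\G$ whenever
\begin{equation}
T\ge T_0(\eta)=A\Bigl(\frac C\kappa\Bigr)^{n}\log^5\frac{2}{\kappa\eta}.
\end{equation}
Here $C$ is an absolute constant, and $A$ depends only on $\varphi_0$, $\varphi_2$ and $h_2$.
\end{theorem}

The proof is in Appendix~\ref{app:univ}. Control passes from each site to the next at a multiplicative cost $O(1/\kappa)$. This step uses the inverse evolution, which the reservoir cannot perform. We remove the inverses at a cost polynomial in $N$ by adapting Babai's comparison of directed and undirected diameters of finite groups \cite{babai}. No assumption about localization or level spacings is made.

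Control through a small subsystem is an established idea \cite{lloyd,burgarth09}, and efficient schemes exist for special chains \cite{burgarth10}. Inverse-free approximation theorems are also known \cite{osh,bgt}. Theorem~\ref{thm:univ} supplies a single-exponential time bound for a disordered interacting chain with only two available operations. Exponential growth is unavoidable: the $2^{N-1}$ diagonal sign matrices in $\G$ are at mutual distance $\sqrt2$, so a $\frac12$-net requires $T\ge N-1$.

\subsection{Dependence on the Dynamical Regime}

The factor $\kappa^{-n}$ reflects the stability of the far end of the chain.

\begin{theorem}\label{thm:edge}
Fix $n$. For almost every realization there are $B,\kappa_0>0$ such that, for $\kappa<\kappa_0$ and every $\bs\in\{0,1\}^T$,
\begin{equation}
\|U(\bs)^\dagger Z_nU(\bs)-\chi^TZ_n\|\le B(\kappa+T\kappa^n),
\label{eq:edge}
\end{equation}
where $\chi=-1$ for $g$ near $1$ and $\chi=1$ for $g$ near $0$. If arbitrary channels act on sites $1,\dots,j<n$ between periods, the Heisenberg-evolved $Z_n$ obeys the same bound with $\kappa^{n-j}$ in place of $\kappa^n$.
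\end{theorem}

Appendix~\ref{app:edge} proves this by constructing an almost conserved edge operator of the kind studied in Refs.~\cite{kemp,yates}. On the DTC side, period doubling at site $n$ thus persists for a time of order $\kappa^{-n}$ under every input.

A Hadamard gate on site $n$ maps $Z_n$ to $X_n$, and $\|X_n\pm Z_n\|=\sqrt2$. By Eq.~\eqref{eq:edge}, approximating it within $1/4$ requires $T\ge\kappa^{-n}/(2B)$ for small $\kappa$. At fixed $n$, the time needed for universality therefore diverges as $(1-g)^{-n}$ in the DTC limit and as $g^{-n}$ in the NTC limit, up to logarithmic factors.

\section{Proving the Quantum Memory Advantage}
\label{sec:adv}

\subsection{Classification Task}

Fix a generic realization and a number of classes $2\le K\le n$. Let
\begin{equation}
T\ge T_1=(A_1/\kappa)^{3n},\qquad k=\lfloor\sqrt T\rfloor .
\label{eq:T1}
\end{equation}
We choose $A_1\ge\max(C,2^{34})$, depending only on $A$, so large that
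\begin{equation}
T\ge N^{100},\qquad k\ge T_0(T^{-2}).
\label{eq:Tcond}
\end{equation}
This is possible because Eq.~\eqref{eq:T1} gives $T_0(T^{-2})\le AT^{1/3}\log^5(2T^3)$.

A sample is generated as follows. Draw the class $c$ uniformly from $\{1,\dots,K\}$. Draw $V_1,\dots,V_{k-1}$ independently from $\mu$, and define $V_k$ by
\begin{equation}
V_kV_{k-1}\cdots V_1=X_c ,
\end{equation}
where $X_c$ flips site $c$. Divide the $T$ positions into $k$ fixed consecutive blocks, each of length at least $k$. Fill block $j$ with the lexicographically first string whose unitary is within $T^{-2}$ of $V_j$. Such a string exists by Theorem~\ref{thm:univ}. The full string obeys
\begin{equation}
d(U(\bs),X_c)\le1/T .
\label{eq:close}
\end{equation}
Like the contrastive data set of Ref.~\cite{zhang}, this data set is adapted to the reservoir. The adaptation lies only in the code used to write each $V_j$ in bits.

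\begin{theorem}\label{thm:main}
For every generic realization, $0<g<1$, $2\le K\le n$ and $T\ge T_1$, the following hold.

(a) Started in $\ket{0}^{\otimes n}$, the reservoir classifies every sample from one shot with a linear readout, with error probability at most $T^{-2}$.

(b) Every classical machine with
\begin{equation}
M\le\tfrac1{60}\,2^n\log T
\label{eq:M}
\end{equation}
bits has accuracy at most $1/K+e^{-2^n}$.

(c) For any device that applies input-dependent channels to $n$ qubits and then measures them, a classical machine with $4\cdot2^n\log T$ bits samples the outcome within total variation distance $T^{-1/3}$, on every string of length at most $T$.
\end{theorem}

For part (a), Eq.~\eqref{eq:close} places the final state within $1/T$ of $X_c\ket0^{\otimes n}$, up to a phase. The readout that selects the largest $-z_i$, $i\le K$, therefore fails with probability at most $T^{-2}$.

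\subsection{Classical Lower Bound}

Part (b) rests on a spectral gap that holds for every probability density on $\G$ that is not too concentrated. Mixing of group products has been used for communication bounds in Refs.~\cite{gv,agl}. The following lemma, proved in Appendix~\ref{app:gap}, accepts a small gap in exchange for covering densities as large as $b^{N/2}$ for any $b$. We write $(f*u)(x)=\int f(V)u(V^{-1}x)\,d\mu(V)$.

\begin{lemma}\label{lem:gap}
Let $N\ge8$ be even and $b\ge1$. If $f\le b^{N/2}$ is a probability density on $\G$ and $u\in L^2(\G)$ has mean zero, then
\begin{equation}
\|f*u\|_2\le(1-\gamma)\|u\|_2,\qquad\gamma=b^{-6}N^{-22}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Set $b=T^{1/28}$. Equations~\eqref{eq:Tcond} and \eqref{eq:M} imply
\begin{equation}
2^{M+1}\le b^{N/2},\qquad k\ge b^7N^{24}.
\label{eq:bk}
\end{equation}
Block $j$ is a function of $V_j$. Reading it therefore changes the state of the machine from $m$ to $m'$ with some probability $\Gamma_j(m'|m,V_j)$. For $j<k$, let $q_j(m,x)$ be the joint density of the state after block $j$ and the partial product $x=V_j\cdots V_1$. Since $V_j$ is independent of the past,
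\begin{equation}
q_j(m',\cdot)=\sum_m\Gamma_j(m'|m,\cdot)*q_{j-1}(m,\cdot).
\end{equation}
The same recursion holds for $q_j^\circ(m,x)=q_j(m,x)-\int q_j(m,\cdot)\,d\mu$. Define
\begin{equation}
a_j=\sum_m\|q_j^\circ(m,\cdot)\|_2 .
\end{equation}
Because $0\le q_1\le1$ and $\sum_m\int q_1=1$, the Cauchy--Schwarz inequality gives $a_1\le\sum_m(\int q_1)^{1/2}\le2^{M/2}$.

Fix $m$ and put $\omega_{m'}=\int\Gamma_j(m'|m,\cdot)\,d\mu$, so that $\sum_{m'}\omega_{m'}=1$. Convolution with $\Gamma_j(m'|m,\cdot)$ has norm at most $\omega_{m'}$. If $\omega_{m'}\ge2^{-M-1}$, then $\Gamma_j/\omega_{m'}$ is a density bounded by $b^{N/2}$. Lemma~\ref{lem:gap} then improves the norm on mean-zero functions to $(1-\gamma)\omega_{m'}$. The remaining $m'$ have total weight at most $1/2$. Hence $a_j\le(1-\gamma/2)a_{j-1}$, and Eq.~\eqref{eq:bk} yields
\begin{equation}
a_{k-1}\le b^{N/4}e^{-\gamma(k-2)/2}\le e^{bN/4+1-bN^2/2}\le e^{-N}.
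\end{equation}

Let $J(y|m,V_k)$ be the probability of output $y$ when the last block is read from state $m$. For class $c$, the output distribution is
\begin{equation}
P_c(y)=\sum_m\int J(y|m,X_cx^{-1})\,q_{k-1}(m,x)\,d\mu(x).
\end{equation}
Replacing $q_{k-1}(m,\cdot)$ by its mean gives a distribution $P_*$, which is independent of $c$ by the invariance of $\mu$. The replacement costs $\sum_y|P_c(y)-P_*(y)|\le a_{k-1}$. The accuracy $K^{-1}\sum_cP_c(c)$ is therefore at most $1/K+e^{-N}$.
\end{proof}

\subsection{Optimality of the Separation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
The machine follows one quantum trajectory, starting from a pure state sampled from a decomposition of the initial state. At each step it normalizes its stored vector, samples a Kraus operator with the Born probability, and normalizes the result. It then rounds each of the $2N$ real coordinates to the nearest multiple of $T^{-3/2}$. Each coordinate takes at most $T^2$ values, so $4N\log T$ bits suffice.

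One rounding changes the averaged state by at most $\sqrt N\,T^{-3/2}$ in trace distance, and channels do not increase this distance. The total error is at most $(T+1)\sqrt N\,T^{-3/2}\le T^{-1/3}$.
\end{proof}

Storing the whole wave function is thus an optimal classical strategy for these tasks, up to a constant factor. Below the threshold \eqref{eq:M}, the accuracy gap is essentially maximal. It approaches 50\% for two classes and 90\% for ten.

\section{Multiclass Training and Robustness to Noise}

\subsection{Initialization, Readout and Shot Noise}

Let the memory start in an arbitrary state $\rho_0$. Let the detector at site $i$ return a $\pm1$ outcome with mean $\alpha_i+\beta_i\langle Z_i\rangle$, where $|\beta_i|\le1$. This includes asymmetric readout errors. Define the visibility
\begin{equation}
\nu=\min_{i\le K}|\beta_i\Tr(\rho_0Z_i)| .
\end{equation}
We also allow each period, including the reset of site $0$, to differ from the ideal channel by $\epsilon$ in diamond norm. The learner does not know $\rho_0$, $\alpha_i$ or $\beta_i$.

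\begin{theorem}\label{thm:train}
Suppose that $2/T+T\epsilon\le\nu/(4\sqrt K)$. Then one labeled string per class and
\begin{equation}
S=\Bigl\lceil\frac{32K}{\nu^2}\ln\frac{2K(K+1)}\delta\Bigr\rceil
\end{equation}
shots per string suffice to train a linear readout that classifies any given test sample correctly with probability at least $1-\delta$.
\end{theorem}

\begin{proof}
Define $\mathbf z^c\in\mathbb R^K$ by $z^c_i=\alpha_i+(1-2\delta_{ic})\beta_i\Tr(\rho_0Z_i)$. These vectors are at mutual Euclidean distance at least $2\sqrt2\,\nu$. By Eq.~\eqref{eq:close} and a telescoping sum, each expected feature of a string of class $c$ is within $2/T+T\epsilon$ of $z^c_i$.

By Hoeffding's inequality and a union bound, all $K(K+1)$ training and test estimates are within $\nu/(4\sqrt K)$ of their expectations, except with probability $\delta$. Each estimated vector is then within $\nu/2$ of its $\mathbf z^c$. The test vector $\mathbf z$ is consequently within $\nu$ of the training vector $\hat{\mathbf z}^c$ of its class, and at least $(2\sqrt2-1)\nu$ from the others. Choosing the nearest training vector is the same as maximizing the linear score $2\hat{\mathbf z}^c\cdot\mathbf z-\|\hat{\mathbf z}^c\|^2$.
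\end{proof}

The numbers of samples and shots do not depend on $n$ or $T$, and no gradients are needed. For fixed $K$, $\nu$ and $\delta$, the protocol uses $O(n)$ qubits in total. The other $n-K$ memory qubits may even start maximally mixed.

\subsection{Coherent Errors}

The proof of Theorem~\ref{thm:univ} treats the flip angles one site at a time. It therefore holds for site-dependent strengths $g_j$, with $\kappa=\min_{j\ge1}|\sin\pi g_j|$ and the input rotation matched to $g_0$. Static errors in $g_j$, $h_j$ and $\varphi_j$ preserve Theorem~\ref{thm:main} as long as $\kappa>0$, the couplings stay in their range, and Eq.~\eqref{eq:generic} holds. The block code must then be that of the actual device.

\subsection{Depolarizing Noise}

Now let each memory qubit be replaced by the maximally mixed state with probability $p$ after every period, and start from $\ket0^{\otimes n}$. Let $M(n,p)$ be the least $M$ with the following property. For every length $T$, some classical machine with $M$ bits samples the final measurement within total variation distance $1/10$ on all strings of that length.

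\begin{theorem}\label{thm:noise}
For a generic realization and $0<p\le(\kappa/A_1)^{4n}$,
\begin{equation}
\tfrac1{80}\,2^n\log\frac1p\le M(n,p)\le8\cdot2^n\log\frac1p .
\label{eq:Mnp}
\end{equation}
For every $0<p\le1$, one has $M(n,p)\le p^{-1}\ln(50n)$.
\end{theorem}

\begin{proof}
Take $K=2$ and $T=\lfloor1/(20np)\rfloor$. The assumption on $p$ gives $T\ge p^{-3/4}\ge T_1$. A depolarizing event occurs with probability at most $npT\le1/20$. A simulator would therefore classify with accuracy above $0.8$, and Theorem~\ref{thm:main}(b) gives the lower bound.

For the upper bounds, we use the fact that a layer of single-qubit depolarizing noise multiplies the relative entropy to $I/N$ by at most $1-p$ \cite{abin,mfw}. Unitaries leave this entropy unchanged. By Pinsker's inequality, the outcome is within $[\frac12n(1-p)^T\ln2]^{1/2}\le1/10$ of uniform once $T\ge T_p=p^{-1}\ln(50n)$. For these lengths the machine outputs random bits. For shorter lengths it can store the whole string, which proves the last claim. In the range of Eq.~\eqref{eq:Mnp} we have $T_p\le\lfloor p^{-2}\rfloor$, so it can instead use Theorem~\ref{thm:main}(c) with $T=\lfloor p^{-2}\rfloor$.
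\end{proof}

Below the stated threshold, noise affects the advantage only logarithmically. The last claim shows that an exponential advantage requires an exponentially small $p$. At a given small $p$, the largest $n$ allowed in Eq.~\eqref{eq:Mnp} separates $O(\log(1/p))$ qubits from $p^{-\Omega(1)}$ bits.

\section{Discussion and Outlook}

We have shown that the DTC reservoir, with one added input rotation, has an unconditional and optimal memory advantage. The comparison with selected classical models in Ref.~\cite{zhang} is thereby replaced by a bound on all one-pass classical machines, for almost every disorder realization. The advantage exists at every flip strength $0<g<1$, including the operating point $g=0.84$ and the thermal regime. In this setting, time-crystalline order protects the edge signal and slows the approach to universality by the same power of $1-g$.

The results have definite limits. They concern memory and imply no advantage in running time. The tasks are constructed, unlike the more natural ones of Ref.~\cite{zhao}, and say nothing about accuracy on images. Our proof gives no efficient way to find the block code. The constants have not been optimized, and the string lengths and noise rates in the theorems are far beyond present hardware. We also do not explain the accuracy peak observed at the phase boundary.

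It would be useful to find short explicit codes for small chains. Another question is whether localization preserves a polynomial classical cost in $T$ when the chain is much longer than $\log T$, so that the input can control only its first few sites.

\appendix

\section{Proof of Universality}
\label{app:univ}

In this appendix, $C$ denotes absolute constants and $A$ denotes constants depending only on $\varphi_0,\varphi_2,h_2$. Their values may change between lines. Write $U_0=DU_X$, where $D$ is diagonal and $U_X=\prod_je^{-i\theta_jX_j/2}$. We use $|\sin\theta_j|\ge\kappa$ and $|\sin(\varphi_j/2)|\ge1/\sqrt2$. A rotation about $P$ means a gate $e^{i\alpha P}$ with real $\alpha$.

Lowenthal's theorem \cite{lowenthal} states that, given two axes at angle $\vartheta\in(0,\pi/2]$, every rotation of $\mathbb R^3$ is a product of at most $\pi/\vartheta+2$ rotations about them. Anticommuting Pauli strings $P,Q$ generate a copy of the one-qubit Pauli algebra. This gives the \emph{two-axis rule}: any rotation about $Q$ or $iPQ$ is a product of at most $6/|\sin\theta|$ rotations about $P$ and $P\cos\theta+Q\sin\theta$.

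\subsection{Propagating Control along the Chain}

An \emph{elementary gate} is a unitary $U_0^tuU_0^{-t}$, where $u$ acts on site $1$ and $t\in\mathbb Z$. We call $|t|$ its range.

\begin{lemma}\label{lem:elem}
Every element of $\G$ is a product of at most $\ell=AC^n\kappa^{1-n}$ elementary gates of range at most $3n$.
\end{lemma}

\begin{proof}
The cost of a product is its number of elementary gates. Conjugation by $U_0^{\pm1}$ preserves the cost and raises the range by at most one. Suppose that every gate on sites $j-1,j$ has cost at most $\ell_j$. For $j=1$ we mean site $1$ alone, and $\ell_1=1$. We construct all gates on sites $j,j+1$ in three steps.

\emph{Step 1.} For a gate $u$ on site $j$, we have $DuD^{-1}=U_0(U_X^{-1}uU_X)U_0^{-1}$, which costs at most $\ell_j$. Take $u$ to be a rotation about $X_j$, and undo the factors of $D$ supported on sites $j-1,j$. At cost $3\ell_j$ we obtain rotations about
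\begin{equation}
X_j\cos(\varphi_j/2)+Y_jZ_{j+1}\sin(\varphi_j/2).
\end{equation}
By the two-axis rule, rotations about $Z_jZ_{j+1}$ cost at most $C\ell_j$.

\emph{Step 2.} Conjugate these rotations by $U_0^{-1}$ and undo the flip on site $j$. This gives rotations about
\begin{equation}
Z_jZ_{j+1}\cos\theta_{j+1}+Z_jY_{j+1}\sin\theta_{j+1}.
\end{equation}
By the two-axis rule, rotations about $Z_jY_{j+1}$ and $X_{j+1}$ cost at most $C\ell_j/\kappa$.

\emph{Step 3 for $j\ge2$.} Conjugating by Clifford gates on sites $j-1,j$ gives rotations about $Z_{j-1}Z_{j+1}$ and $Z_{j-1}Z_jY_{j+1}$. These strings anticommute, so the two-axis rule with $\theta=\pi/2$ gives $Z_jX_{j+1}$. Combining this with $Z_jY_{j+1}$ gives $Z_{j+1}$, at cost $C\ell_j/\kappa$.

\emph{Step 3 for $j=1$.} Conjugate rotations about $X_2$ by $U_0$ and undo the $Z_1Z_2$ coupling. At cost $C/\kappa$ this gives rotations about
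\begin{equation}
\Omega=X_2\cos\Theta+Y_2\sin\Theta,\qquad\Theta=h_2+\tfrac12\varphi_2Z_3 .
\end{equation}
Consider the Lie algebra generated by $X_2$ and $\Omega$, omitting factors of $i$. Taking two commutators with $X_2$ shows that it contains $Y_2\sin\Theta$, and hence $X_2\cos\Theta$. The coefficient of $Z_3$ in $\cos\Theta$ is $-\sin h_2\sin(\varphi_2/2)\ne0$. The algebra therefore contains $X_2F(Z_3)$ for every real function $F$. By Eq.~\eqref{eq:generic}, $\sin\Theta$ is invertible, so the algebra contains $[X_2(\sin\Theta)^{-1},Y_2\sin\Theta]\propto Z_2$.

The group generated by one-parameter subgroups is the connected Lie subgroup whose Lie algebra they generate \cite{js}. Thus every rotation about $Z_2$ is a finite product of rotations about $X_2$ and $\Omega$. Products of any fixed length form a compact set. By Baire's theorem, one of these sets contains an arc of the circle of $Z_2$ rotations, and finitely many translates of the arc cover the circle. The length is therefore bounded in terms of $h_2$ and $\varphi_2$, and rotations about $Z_2$ cost at most $A/\kappa$.

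Every gate on sites $j,j+1$ is a product of a bounded number of gates on site $j$ and rotations about $X_{j+1}$, $Z_{j+1}$ and $Z_jZ_{j+1}$. Hence $\ell_2\le A/\kappa$, and $\ell_{j+1}\le C\ell_j/\kappa$ for $j\ge2$. Each stage raises the range by at most three. Finally, every $n$-qubit unitary is a product of $O(4^n)$ two-qubit gates \cite{sbm}, and hence of $O(n4^n)$ nearest-neighbor gates.
\end{proof}

\subsection{Gates on the First Site}

Define $R_t=U_0^{-t}(U_0U_1^{-1})U_0^t$. By Eq.~\eqref{eq:Us}, $R_0=e^{-i\varphi_0Z_1/2}$ and $R_1=U_X^{-1}R_0U_X$. Both rotate site $1$ through the angle $\varphi_0$. Their axes meet at an angle $\vartheta\in[\kappa,\pi/2]$.

\begin{lemma}\label{lem:one}
For $0<\eta\le1$, every gate on site $1$ is within $\eta$ of a word of length at most $(A/\kappa)\log^4(2/\eta)$ in $R_0^{\pm1},R_1^{\pm1}$.
\end{lemma}

\begin{proof}
The Solovay--Kitaev theorem \cite{dn} provides an absolute constant $r_0$ with the following property. If an inverse-closed set is an $r_0$-net of $\mathrm{PU}(2)$, then its words of length $O(\log^4(2/\eta))$ form an $\eta$-net. It suffices to build an $r_0$-net from words of length at most $A/\kappa$.

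Since $\varphi_0/\pi$ is irrational, bounded powers of $R_0$ and $R_1$ approximate all rotations about their axes to any fixed accuracy. If $\vartheta$ exceeds a fixed small constant, Lowenthal's theorem finishes the proof.

Otherwise, choose the sign so that $R_1^{\pm1}$ rotates through $\varphi_0$ about a unit vector $\mathbf e$ at angle $\vartheta$ from $\mathbf e_z$. With $c_0=\cos(\varphi_0/2)$ and $s_0=\sin(\varphi_0/2)$, the quaternion $R_1^{\pm1}R_0^{-1}$ has vector part
\begin{equation}
c_0s_0(\mathbf e-\mathbf e_z)-s_0^2\,\mathbf e\times\mathbf e_z .
\end{equation}
Its length is $|s_0|\vartheta+O(\vartheta^2)$, and its $z$ component is $O(\vartheta^2)$. It is thus a rotation through an angle of order $\vartheta$, about an axis nearly perpendicular to $\mathbf e_z$. Its first $O(1/\vartheta)$ powers approximate all rotations about that axis within $O(\vartheta)$. Lowenthal's theorem, applied to this axis and $\mathbf e_z$, gives the required net.
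\end{proof}

\subsection{Removing Inverses}

The next lemma adapts the expansion argument of Ref.~\cite{babai} to approximate generation in $\G$. For a set $\cS$, let $\cS^t$ denote the products of exactly $t$ of its elements.

\begin{lemma}\label{lem:inv}
Let $\cS\subset\G$ be finite and $0<\eta\le1$. Put $\upsilon=(\eta/3)^{2N^2}$ and $\beta=\eta^{-1}\ln(2/\upsilon)$. If $(\cS^{-1}\cS)^\Lambda$ is a $1/(5\beta)$-net, then $\cS^t$ is a $4\eta$-net for every $t\ge2t_0$, where $t_0=\lceil16\Lambda\ln(2/\upsilon^2)\rceil$.
\end{lemma}

\begin{proof}
The unitaries lie in the unit ball of a real normed space of dimension $2N^2$. They therefore have an $\eta$-net of size at most $1/\upsilon$, so every $\eta$-ball in $\G$ has measure at least $\upsilon$. Define
\begin{equation}
f_t(x)=e^{-\beta d(x,\cS^t)},\qquad F_t=\int f_t\,d\mu,
\end{equation}
and $\mathcal N_t=\{x:d(x,\cS^t)\le2\eta\}$. Then $\upsilon^2/2\le F_t\le1$, and $\mu(\mathcal N_t)$ is nondecreasing in $t$.

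Write $(yf)(x)=f(y^{-1}x)$. Since $f_{t+1}=\max_{a\in\cS}af_t$, any $a,a'\in\cS$ satisfy
\begin{equation}
F_{t+1}\ge F_t+\tfrac12\|af_t-a'f_t\|_1 .
\end{equation}
The triangle inequality then gives $\|wf_t-f_t\|_1\le2\Lambda(F_{t+1}-F_t)$ for all $w\in(\cS^{-1}\cS)^\Lambda$. Every $y\in\G$ is within $1/(5\beta)$ of such a $w$, and then $|yf_t-wf_t|\le(e^{1/5}-1)wf_t\le wf_t/4$ pointwise. Averaging over $y$ yields
\begin{equation}
\|f_t-F_t\|_1\le2\Lambda(F_{t+1}-F_t)+F_t/4 .
\label{eq:grow}
\end{equation}

Suppose that $\mu(\mathcal N_t)\le1/2$. Outside $\mathcal N_t$ we have $f_t\le\upsilon^2/4\le F_t/2$, so
\begin{equation}
\|f_t-F_t\|_1=2\int(F_t-f_t)_+\,d\mu\ge F_t/2 .
\end{equation}
Equation~\eqref{eq:grow} now gives $F_{t+1}\ge(1+\frac1{8\Lambda})F_t$. This cannot hold for all $t<t_0$, because $F_{t_0}\le1$. Hence $\mu(\mathcal N_t)>1/2$ for $t\ge t_0$. The product of two sets of measure greater than $1/2$ is all of $\G$. Thus $\mathcal N_{t_0}\mathcal N_{t-t_0}=\G$ for $t\ge2t_0$, which proves the claim.
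\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
By Lemmas~\ref{lem:elem} and \ref{lem:one}, the words of length at most
\begin{equation}
\Lambda=\bigl\lceil\ell\,(A/\kappa)\log^4(2\ell/\eta')\bigr\rceil
\end{equation}
in the $R_t^{\pm1}$ with $-3n\le t\le3n+1$ form an $\eta'$-net. A conjugate of a net is a net, so we may shift the indices to $1\le t\le6n+2$.

Let $\cS=\{U(\bs):\bs\in\{0,1\}^{6n+2}\}$. For these indices,
\begin{equation}
R_t=(U_0^{6n+2-t}U_1U_0^{t-1})^{-1}U_0^{6n+2}\in\cS^{-1}\cS .
\end{equation}
The set $\cS^{-1}\cS$ is inverse-closed and contains the identity. Apply Lemma~\ref{lem:inv} with $\eta/4$ in place of $\eta$, taking $\eta'=1/(5\beta)$. Strings of some length $O(n\Lambda N^2\log(2/\eta))$ then form an $\eta$-net. So do strings of every greater length, since translates of nets are nets. Finally, $\log(2\ell/\eta')\le An\log(2/\kappa\eta)$. Absorbing $N^2$ and powers of $n$ into $C^n$ gives $T_0$.
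\end{proof}

\section{Stability of the Edge Qubit}
\label{app:edge}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Write $U=We^{-i\varepsilon H}$ with $H=\frac12\sum_jX_j$. Here $W$ is the value of $U$ at $g=0$ or $g=1$, and $|\varepsilon|\le\pi\kappa/2$. Then $W^\dagger Z_nW=\chi Z_n$, and $W^2$ is diagonal.

At $g=0$, the spectrum of $W^2$ is almost surely nondegenerate. At $g=1$ the fields cancel, and $W^2\propto e^{-\frac i2\sum_j\varphi_jZ_jZ_{j+1}}$. Almost surely, each eigenspace is then spanned by one spin configuration and its global flip. We assume these properties.

For $0\le l<n$, let $\cA_l$ be the algebra generated by $Z_{n-l}$ and all operators on sites beyond $n-l$. It is invariant under conjugation by $W$, and its elements commute with $Z_1$. We construct $\tau=\sum_{l<n}\varepsilon^l\tau_l$, with $\tau_0=Z_n$ and $\tau_l\in\cA_l$, such that
\begin{equation}
U^\dagger\tau U=\chi\tau+O(\varepsilon^n).
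\label{eq:tau}
\end{equation}

Let $1\le l<n$, and suppose that the partial sum $\tau'$ through order $l-1$ obeys
\begin{equation}
U^\dagger\tau'U=\chi\tau'+\varepsilon^l\Delta+O(\varepsilon^{l+1}).
\label{eq:ind}
\end{equation}
This holds for $l=1$. One-site rotations do not enlarge supports, so $\Delta\in\cA_l$. We need a solution $\tau_l\in\cA_l$ of $W^\dagger\tau_lW-\chi\tau_l=-\Delta$. The map on the left is normal on $\cA_l$ in the Hilbert--Schmidt inner product. It therefore suffices to show that $\Delta$ is orthogonal to its kernel.

An element $O$ of the kernel commutes with $W^2$ and $Z_1$, so it is diagonal. The diagonal operator $OZ_n$ commutes with $W$, so it is constant on each eigenspace of $W^2$. Hence $O^\dagger=F(W^2)Z_n$ for some polynomial $F$. On the other hand, cyclicity of the trace gives
\begin{equation}
\Tr\bigl\{U^{2t}\bigl[(U^\dagger\tau'U)^2-\tau'^2\bigr]\bigr\}=0
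\end{equation}
for every integer $t$. By Eq.~\eqref{eq:ind}, the coefficient of $\varepsilon^l$ in this identity is $2\chi\Tr(W^{2t}Z_n\Delta)$. It vanishes for all $t$, so $\Tr(O^\dagger\Delta)=0$. This completes the induction.

Since $\tau$ commutes with $Z_1$, Eq.~\eqref{eq:tau} holds with $U$ replaced by $U_0$ or $U_1$. Summing over $T$ periods and using $\tau=Z_n+O(\varepsilon)$ proves Eq.~\eqref{eq:edge}. The adjoint of a channel on sites $1,\dots,j$ is a contraction in operator norm and fixes every $\tau_l$ with $l<n-j$. It thus changes $\tau$ by $O(\varepsilon^{n-j})$, which proves the last statement.
\end{proof}

\section{Spectral Gap for Bounded Densities}
\label{app:gap}

Equip $\mathfrak{su}(N)$ with the Hilbert--Schmidt inner product and its norm $|\cdot|$, and let $\{E_a\}$ be an orthonormal basis. Let $\pi$ be a nontrivial irreducible unitary representation of $\G$, with derivative $\pi'$. Its Casimir operator is independent of the basis and is a positive scalar,
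\begin{equation}
-\sum_a\pi'(E_a)^2=L^2I .
\end{equation}
Every unit vector belongs to some orthonormal basis, so $\|\pi'(X)\|\le L|X|$ for all $X\in\mathfrak{su}(N)$.

\subsection{Size of an Orbit}

We first show that the orbit of any unit vector extends appreciably in at least $N/2$ directions.

\begin{lemma}\label{lem:orbit}
For even $N$, unit vectors $u,v$ and $\delta>0$, the set $\mathcal B=\{x\in\G:\|\pi(x)v-u\|\le\delta\}$ obeys
\begin{equation}
\mu(\mathcal B)\le(8N^4L^2\delta)^{N/2}.
\end{equation}
\end{lemma}

\begin{proof}
The quadratic form $Q(X)=\|\pi'(X)v\|^2$ has trace $L^2$. Choose the $E_a$ to diagonalize it, with eigenvalues $Q_1\ge Q_2\ge\cdots$, and put $m=N/2$.

For $Y\in\mathfrak{su}(N)$, the Killing form gives
\begin{equation}
\sum_{a,b}\langle[E_a,E_b],Y\rangle^2=\sum_a|[E_a,Y]|^2=2N|Y|^2 .
\end{equation}
Any two eigenvalues of $E_a$ differ by at most $\sqrt2$, so $|[E_a,Y]|^2\le2|Y|^2$. Removing the terms with $a<m$ or $b<m$ therefore leaves
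\begin{equation}
\sum_{a,b\ge m}\langle[E_a,E_b],Y\rangle^2\ge[2N-4(m-1)]|Y|^2=4|Y|^2 .
\end{equation}
Set $Y=E_c$, multiply by $Q_c$ and sum over $c$. This gives
\begin{equation}
\sum_{a,b\ge m}Q([E_a,E_b])\ge4L^2 .
\end{equation}
For $a,b\ge m$, expanding the commutator gives $\|\pi'([E_a,E_b])v\|\le2L\sqrt{Q_m}$. There are fewer than $N^4$ such pairs, so $Q_m\ge N^{-4}$. Hence $\|\pi'(X)v\|\ge|X|/N^2$ on $\mathcal E=\mathrm{span}(E_1,\dots,E_m)$.

For skew-Hermitian $P,P'$ of norm at most $\rho$, Duhamel's formula gives $\|e^P-e^{P'}-(P-P')\|\le\rho\|P-P'\|$. Take $X,Y$ in the ball of radius $r=1/(2N^2L^2)$ in $\mathcal E$. Then
\begin{align}
\|\pi(e^X)v-\pi(e^Y)v\|&\ge(N^{-2}-L^2r)|X-Y|\nonumber\\
&=|X-Y|/(2N^2).
\end{align}
Choose a maximal subset $\{X^{(i)}\}$ of this ball with mutual distances greater than $\zeta=4N^2\delta$. By comparing volumes, it has at least $(r/\zeta)^m$ points. The vectors $\pi(e^{X^{(i)}})v$ are more than $2\delta$ apart, so the translates $\mathcal Be^{-X^{(i)}}$ are disjoint. Thus $\mu(\mathcal B)\le(\zeta/r)^m$.
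\end{proof}

\subsection{Bound for All Representations}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
By the Peter--Weyl theorem, it suffices to prove $\|\pi(f)\|\le1-\gamma$ for every nontrivial irreducible $\pi$, where $\pi(f)=\int f(x)\pi(x)\,d\mu(x)$.

The highest weight of $\pi$ consists of integers $\lambda_1\ge\dots\ge\lambda_N$ with sum zero. Put $w=\lambda_1-\lambda_N\ge1$. The Casimir formula and Weyl's dimension formula give
\begin{align}
L^2&=\sum_i\lambda_i^2+\sum_{i<j}(\lambda_i-\lambda_j)\le N^2w^2,\\
\dim\pi&=\prod_{i<j}\Bigl(1+\frac{\lambda_i-\lambda_j}{j-i}\Bigr)\ge\Bigl(1+\frac wN\Bigr)^{N-1}.
\end{align}
For the second inequality, keep the factor $(1,N)$ and, for each $1<j<N$, the product of the factors $(1,j)$ and $(j,N)$.

If $w\ge4bN$, then $\dim\pi\ge4b^{N/2}$. Plancherel's theorem gives $\|\pi(f)\|^2\le\|f\|_2^2/\dim\pi\le1/4$, which is sufficient.

If $w<4bN$, then $L^2\le16b^2N^4$. Take any $\gamma'>1-\|\pi(f)\|$. There are unit vectors $u,v$ with
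\begin{equation}
\int f(x)\,\|\pi(x)v-u\|^2\,d\mu(x)<2\gamma' .
\end{equation}
By Markov's inequality, the set $\mathcal B$ with $\delta=2\sqrt{\gamma'}$ carries at least half the mass of $f$. Using $f\le b^{N/2}$ and Lemma~\ref{lem:orbit}, we find
\begin{equation}
(2b)^{-N/2}\le\mu(\mathcal B)\le\bigl(256\,b^2N^8\sqrt{\gamma'}\bigr)^{N/2}.
\end{equation}
Hence $\gamma'\ge2^{-18}b^{-6}N^{-16}\ge\gamma$, since $N\ge8$. Letting $\gamma'$ decrease to $1-\|\pi(f)\|$ completes the proof.
\end{proof}

\end{document}
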